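\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cell}{\mathsf{C}}
\newcommand{\run}{\mathsf{R}}
\newcommand{\shell}{\mathsf{B}}

\title{Step size acceleration of inexact gradient descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
With exact gradients, time-varying step sizes make gradient descent faster by a power of the condition number $\kappa$. We study whether this survives a relative gradient error of size $\delta$. For fixed $\delta>0$ it does not. There are a quadratic and an error map on which no step size rule, even one that knows the minimizer, improves on constant steps by more than a factor depending only on $\delta$. Conversely, we construct a fixed schedule that gains a power of $\kappa$ on all smooth strongly convex functions when $\delta$ is below a negative power of $\log\kappa$. Thus the noise threshold for step size acceleration is polylogarithmic, and for small $\delta$ the largest possible speedup is $\exp(\delta^{-\Theta(1)})$.
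\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
This paper concerns the recursion
\begin{equation}\label{eq:gd}
x_{t+1}=x_t-h_t(\nabla f(x_t)+e_t),\qquad \|e_t\|\le\delta\|\nabla f(x_t)\|,
\end{equation}
where $\delta\in[0,1)$ and the errors are otherwise arbitrary. Its worst-case behavior is understood when the step size is constant. For smooth strongly convex functions with condition number $\kappa$, the frequency-domain analysis of Gannot \cite[\S1.2]{Gan} shows that the best constant step gives the exponential rate
\begin{equation}\label{eq:constant}
\rho=\frac{(1+\delta)\kappa-(1-\delta)}{(1+\delta)\kappa+(1-\delta)}.
\end{equation}
So the number of iterations is proportional to $\kappa$, just as for $\delta=0$.

When $\delta=0$, constant steps are far from optimal. Chebyshev steps replace $\kappa$ by $\sqrt\kappa$ on quadratics \cite{You}, and the silver schedule of Altschuler and Parrilo \cite{AP1} replaces it by $\kappa^{0.786\ldots}$ on all smooth strongly convex functions. Both rely on occasional very long steps, which also magnify the error. This raises the question of whether \eqref{eq:constant} reflects a limitation of constant steps or of inexact gradient descent itself.

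We show that the limitation belongs to the method: for every fixed $\delta>0$, the order of \eqref{eq:constant} in $\kappa$ cannot be improved by any choice of step sizes. Informally, the errors can pass a displacement from one eigenspace to a slightly flatter one and enlarge it by a factor $1+c\delta^2$. After enough transfers, the error made in a long step cancels the progress of that step.

This mechanism needs a range of curvatures that is exponentially wide in a power of $1/\delta$. We show that some such requirement is real, by constructing a schedule that remains accelerated when $\delta$ is only polylogarithmically small in $\kappa$.

\subsection{Results for arbitrary step sizes}

\begin{defi}
For $0\le m<L$, let $\F(m,L)$ be the set of differentiable functions on a Euclidean space of any dimension that are $m$-strongly convex, have an $L$-Lipschitz gradient, and attain their minimum at some point $x_\star$. If $m>0$, put $\kappa=L/m$.
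\end{defi}

\begin{theo}\label{theo:lower}
Let $\delta\in(0,1)$, and set
\[
J=1+\lceil 52\,\delta^{-2}\log(5\delta^{-2})\rceil,\qquad S=8^J/\delta .
\]
If $\kappa>S$, then there are a quadratic $f\in\F(m,L)$ on $\RR^{J+1}$, a point $x_0\ne x_\star$, and a map $e:\RR^{J+1}\to\RR^{J+1}$ with $\|e(x)\|\le\delta\|\nabla f(x)\|$, such that the following holds. For every sequence of real numbers $h_t$, the iterates \eqref{eq:gd} with $e_t=e(x_t)$ satisfy
\[
\|x_t-x_\star\|\ge 2^{-J-1}\,(1-S/\kappa)^t\,\|x_0-x_\star\|,\qquad t\ge0 .
\]
\end{theo}

The function and the error map are fixed before the step sizes. The theorem therefore covers predetermined and random schedules, negative steps, line searches, and adaptive rules such as those of Barzilai--Borwein \cite{BB} and Polyak \cite{Pol}. It even covers rules that know $f$ and $x_\star$. The dimension does not depend on $\kappa$, and with exact gradients the same quadratic is minimized in $J+1$ steps.

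Sublinear acceleration is ruled out as well. Taking $m=L/(2SN)$ gives a function in $\F(0,L)$ for which every choice of $N$ steps leaves
\[
f(x_N)-f(x_\star)\ge \frac{L\|x_0-x_\star\|^2}{4^{J+3}S\,N}.
\]
For $\delta=0$ the silver schedule achieves $O(N^{-1.27})$ \cite{AP2}.

\subsection{Results for long-step schedules}

\begin{theo}\label{theo:upper}
There are absolute constants $\beta,c>0$ with the following property. Let $T\ge2$ and $\delta\le c\,(\log T)^{-11}$.
\begin{enumerate}\itemsep4pt
\item There is a sequence of $N\le120\,T^{1-\beta}$ positive step sizes, depending only on $T$ and $L$, such that for all $f\in\F(0,L)$ the iterates \eqref{eq:gd} satisfy
\[
f(x_N)-f(x_\star)\le L\|x_0-x_\star\|^2/T .
\]
\item If $T\le\kappa$, then there are a periodic sequence of positive step sizes, depending only on $T$ and $L$, and a constant $M=M(\kappa,T)$ such that for all $f\in\F(m,L)$,
\[
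\|x_t-x_\star\|\le M\exp\Big(-\frac{T^\beta}{800\,\kappa}\,t\Big)\|x_0-x_\star\|,\qquad t\ge0 .
\]
\end{enumerate}
\end{theo}

To compare the two theorems, consider the infimum of those $\rho$ for which some sequence of step sizes guarantees $\|x_t-x_\star\|\le M\rho^t\|x_0-x_\star\|$, uniformly over $\F(m,L)$ and over the errors. Write this infimum as $1-S_\star(\kappa,\delta)/\kappa$. By \eqref{eq:constant}, constant steps give a value at most $2$ in place of $S_\star$, so $S_\star$ measures the speedup. Taking $T=\min(\kappa,\exp((c/\delta)^{1/11}))$ in Theorem \ref{theo:upper} gives the following.

\begin{coro}
There are absolute constants $c,C,\delta_0>0$ such that for $0<\delta\le\delta_0$ and $\kappa\ge2$,
\[
c\min\big(\kappa^\beta,\exp(c\,\delta^{-1/11})\big)\le S_\star(\kappa,\delta)\le\exp\big(C\delta^{-2}\log(1/\delta)\big).
\]
\end{coro}

In particular, as $\kappa\to\infty$, a speedup by a power of $\kappa$ is possible if $\delta\le c(\log\kappa)^{-11}$. It is impossible unless $\delta=O\big((\log\log\kappa/\log\kappa)^{1/2}\big)$.

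\begin{rema}
The exponents $1/11$ and $2$ do not match, and we do not determine the true one. The constant $\beta$ is small; we do not claim that the silver exponent is attained. Neither theorem says anything about methods with momentum or other memory.
\end{rema}

\subsection{Previous work}
The error model in \eqref{eq:gd} appears in Polyak's book \cite{Pol}, and was brought into the control-theoretic study of algorithms in \cite{LRP}. Sharp rates are known for constant steps \cite{dKGT2,Gan} and for exact line search \cite{dKGT1}. Constant steps on smooth convex functions are studied in \cite{VeG1}. Each of these results concerns one particular step size rule.

For momentum methods, convergence guarantees under \eqref{eq:gd} are given in \cite{Gan,V,TPKO}. Vasin and Gasnikov \cite{VaG} use potential theory to obtain lower bounds for the relative error oracle. For a different error model, Knyazev and Lashuk \cite{KL} showed that variable preconditioning can slow conjugate gradients to the rate of steepest descent.

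Step size acceleration beyond quadratics was developed in \cite{Gri,AP1,AP2,GSW,ZJ}, with exact gradients. On quadratics, suitable orderings of the Chebyshev steps are stable under additive errors \cite{LF,AGZ}. The work closest to ours is that of Vernimmen and Glineur \cite{VeG2}, who examine particular long-step schedules under relative errors, experimentally and by computer-aided analysis. We are not aware of an earlier lower bound of order $\kappa$ for all step size rules, or of an earlier accelerated schedule that tolerates errors of inverse polylogarithmic size.

Two ingredients of the proofs are borrowed. The norm in \S\ref{subsect:norm} is modeled on Barabanov's extremal norms for linear inclusions \cite{Bar}. The quantity $Z$ in \S\ref{subsect:dissipation}, and the error-free part of Lemma \ref{lemm:join}, are variants of the composition rules of Grimmer, Shu and Wang \cite{GSW}, which extend the gluing argument of \cite{AP1,AP2}.

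\subsection{Outline of the paper}
In \S\ref{sect:criteria} we give one criterion that obstructs convergence and several inequalities that certify it. Theorem \ref{theo:lower} is proved in \S\ref{sect:lower}, and Theorem \ref{theo:upper} in \S\ref{sect:upper}.

\subsection{Notation}
Norms and inner products are Euclidean, and $g_t=\nabla f(x_t)$. After rescaling $f$ and the step sizes, we assume from now on that $L=1$. The letter $C$ denotes absolute constants that may change from line to line.

\section{Stability criteria}\label{sect:criteria}

\subsection{Extremal norms}\label{subsect:norm}
Let $V$ be a seminorm. We say that $n$ \emph{supports} $V$ at $x$ if $\langle n,x\rangle=V(x)$ and $\langle n,y\rangle\le V(y)$ for all $y$. If the inexact gradient can be made orthogonal to $n$, then no step along it decreases $V$.

\begin{lemm}\label{lemm:tangent}
Suppose that $n\ne0$ supports $V$ at $x$, and that $|\langle n,g\rangle|\le\delta\|n\|\|g\|$. Then there is a vector $e$ with $\|e\|\le\delta\|g\|$ such that $V(x-h(g+e))\ge V(x)$ for all $h\in\RR$.
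\end{lemm}
\begin{proof}
Take $e=-\langle n,g\rangle n/\|n\|^2$. Then $V(x-h(g+e))\ge\langle n,x-h(g+e)\rangle=V(x)$.
\end{proof}

Suitable seminorms can be generated from a single trajectory of the adjoint system.

\begin{lemm}\label{lemm:adjoint}
Let $A=\operatorname{diag}(a_1,\dots,a_J)$ with $a_j>0$. Let $p:[0,\bar u]\to[0,\infty)^J$ be a continuous solution of
\begin{equation}\label{eq:adjoint}
p'=A(\xi-p),\qquad p(0)=0,\qquad\|\xi(u)\|\le\tfrac\delta2(1+\|p(u)\|^2)^{1/2},
\end{equation}
where $\xi$ is piecewise constant and left-continuous. Define the seminorm
\[
W(v)=\max_{0\le u\le\bar u}\ \sum_{j=1}^Jp_j(u)|v_j| .
\]
Then at each $v$ there is a supporting vector $q$ with
\[
0\le\langle q,Av\rangle\le\tfrac\delta2(1+\|q\|^2)^{1/2}\|Av\| .
\]
\end{lemm}
\begin{proof}
Let the maximum be attained at $u$, and put $q_j=\pm p_j(u)$ with the sign of $v_j$. Then $q$ supports $W$ at $v$, and $\langle q,Av\rangle=\sum_j a_jp_j(u)|v_j|\ge0$. If $u=0$, then $q=0$. Otherwise the left derivative at $u$ of the maximized function is nonnegative, so
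\[
\sum_ja_jp_j(u)|v_j|\le\sum_ja_j\xi_j(u)|v_j|\le\|\xi(u)\|\|Av\| .\qedhere
\]
\end{proof}

\subsection{Dissipation inequalities}\label{subsect:dissipation}
For the rest of this section, $f\in\F(0,1)$ and $h_t\ge0$. A \emph{segment} is a set of consecutive steps of a trajectory of \eqref{eq:gd}. Denote its first and last points by $x,x^+$, and the gradients there by $g,g^+$. Summing over the steps of the segment, define
\begin{gather*}
\tau=\sum h_t,\qquad G=\sum h_tg_t,\qquad E=\sum h_te_t,\qquad\Lambda=\sum h_t\|g_t\|,\\
\ell(y)=\sum h_t\big(f(x_t)+\langle g_t,y-x_t\rangle\big).
\end{gather*}
We call $\tau$ the \emph{length} of the segment. Note that
\[
x-x^+=G+E,\qquad\|G\|\le\Lambda,\qquad\|E\|\le\delta\Lambda,
\]
and that $\ell$ is an affine function with gradient $G$ satisfying $\ell\le\tau f$. Finally, set
\[
Z=\ell(x^+)-\tau f(x^+)+\tfrac12\|G\|^2-\tfrac12\tau^2\|g^+\|^2 .
\]
A lower bound on $Z$ controls the last function value and the last gradient.

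\begin{lemm}\label{lemm:basic}
For every segment and every point $y$,
\begin{align}
\tau(f(x^+)-f(y))&\le\tfrac12\|x-y-E\|^2-Z,\label{eq:value}\\
2Z+\tau^2\|g^+\|^2&\le\tau^2\|\nabla f(y)\|^2+\|x-y-E\|^2,\label{eq:grad}\\
2Z+\tau^2\|g^+\|^2&\le\tau(f(x)-f(x^+))+\delta\Lambda^2 .\label{eq:descent}
\end{align}
\end{lemm}
\begin{proof}
Put $w=x-y-E$, so that $x^+-y=w-G$. Put $Y=\ell(x^+)-\tau f(x^+)\le0$. From $\ell(y)\le\tau f(y)$ we get
\begin{equation}\label{eq:Y}
Y+\tfrac12\|G\|^2\le\tau(f(y)-f(x^+))+\langle G,w\rangle-\tfrac12\|G\|^2 .
\end{equation}
The left side equals $Z+\frac12\tau^2\|g^+\|^2$, and \eqref{eq:value} follows.

For \eqref{eq:grad}, insert $f(y)-f(x^+)\le\langle\nabla f(y),G-w\rangle$ in \eqref{eq:Y} and maximize the right side over $G$. For \eqref{eq:descent}, take $y=x$ in \eqref{eq:Y}. This gives $Y+\|G\|^2\le\tau(f(x)-f(x^+))+\delta\Lambda^2$, and we conclude using $2Y\le Y$.
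\end{proof}

\begin{lemm}\label{lemm:short}
If $\delta\le1/3$, then a single step $0<h\le1/2$ satisfies
\[
Z\ge-\tfrac12\delta^2h^2\|g\|^2,\qquad\|g^+\|^2\le(1+2\delta^2)\|g\|^2,\qquad\Lambda\le3h\|g^+\| .
\]
\end{lemm}
\begin{proof}
Let $e$ be the error and $q=g^+-g$. By \cite[Theorem 2.1.5]{Nes},
\[
f(x)\ge f(x^+)+\langle g^+,x-x^+\rangle+\tfrac12\|q\|^2 .
\]
Hence $\ell(x^+)-hf(x^+)\ge h^2\langle q,g+e\rangle+\frac h2\|q\|^2$, and
\[
Z\ge\tfrac12h(1-h)\|q\|^2+h^2\langle q,e\rangle\ge-\tfrac12h^2\|e\|^2 .
\]
The second claim now follows from \eqref{eq:grad} with $y=x$. The third follows from $\|q\|\le h(1+\delta)\|g\|\le\frac23\|g\|$.
\end{proof}

\subsection{Composition}
Consider a segment of length $\tau$ that consists of a first segment, one step $H\ge0$, and a second segment. Subscripts $1,2$ refer to the two smaller segments, and $\tau_1,\tau_2>0$. Let $z$ be the last point of the first segment, and put $u=\nabla f(z)$.

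\begin{lemm}\label{lemm:join}
Suppose that $H=0$ or that $\tau_1=\tau_2=3H$, and let $\alpha=\tau\tau_1/\tau_2$. Then
\begin{equation}\label{eq:join}
Z\ge Z_1+(\tau/\tau_2)^2Z_2-\delta\big(H\|u\|+\Lambda_2\big)\big(\Lambda_1+\alpha\|u\|+\alpha\Lambda_2/\tau_2\big).
\end{equation}
If $H=0$, then also
\begin{equation}\label{eq:split}
Z\ge\tfrac12\tau_1^2\big(\|u\|^2-\|g^+\|^2\big)+Z_1+Z_2+\frac{\tau_1}{\tau_2}\big(2Z_2-\delta\Lambda_2^2\big)-\delta\Lambda_1\Lambda_2 .
\end{equation}
\end{lemm}
\begin{proof}
Put $b=G_2/\tau_2$ and $w=Hu+G_2$. Then $d:=z-x^+=w+\nu$, where the accumulated error satisfies $\|\nu\|\le\delta(H\|u\|+\Lambda_2)$. Also put $\Delta=f(z)-f(x^+)$ and
\[
Y=\ell_2(x^+)-\tau_2f(x^+)=Z_2+\tfrac12\tau_2^2\big(\|g^+\|^2-\|b\|^2\big)\le0 .
\]
We have $G=G_1+w$ and $\ell(x^+)=\ell_1(z)-\langle G_1,d\rangle+H(f(z)-\langle u,d\rangle)+\ell_2(x^+)$. Substituting in the definition of $Z$ gives the identity
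\begin{equation}\label{eq:identity}
\begin{split}
Z={}&Z_1+Y+(\tau_1+H)\Delta-H\langle u,d\rangle-\langle G_1,\nu\rangle\\
&+\tfrac12\|w\|^2+\tfrac12\tau_1^2\|u\|^2-\tfrac12\tau^2\|g^+\|^2 .
\end{split}
\end{equation}
When $H=0$, we obtain \eqref{eq:split} by bounding $\Delta$ from below with \eqref{eq:descent} for the second segment.

For \eqref{eq:join}, the inequality $\ell_2(z)\le\tau_2f(z)$ and convexity give
\[
Y/\tau_2+\langle b,d\rangle\le\Delta\le\langle u,d\rangle .
\]
In both cases of the lemma, $\alpha\ge\tau_1+H$ and $1+\alpha/\tau_2\le(\tau/\tau_2)^2$. Write $(\tau_1+H)\Delta=\alpha\Delta-(\alpha-\tau_1-H)\Delta$ in \eqref{eq:identity}, and apply the two bounds on $\Delta$. Since $Y\le0$, we may then raise its coefficient to $(\tau/\tau_2)^2$. The result is
\[
Z\ge Z_1+(\tau/\tau_2)^2Z_2+Q+\langle\alpha b-(\alpha-\tau_1)u-G_1,\nu\rangle,
\]
where
\[
Q=\langle\alpha b-(\alpha-\tau_1)u,w\rangle+\tfrac12\|w\|^2+\tfrac12\tau_1^2\|u\|^2-\tfrac12\tau^2\|b\|^2 .
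\]
Expanding shows that $Q=\frac12\tau_1^2\|u-b\|^2$ if $H=0$, and $Q=H^2\|u-b\|^2$ if $\tau_1=\tau_2=3H$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Iterating \eqref{eq:join} shows that a defect in one piece of a segment has little effect if that piece is short compared with its distance from both ends.

\begin{lemm}\label{lemm:concat}
Divide a segment of length $\tau$ into $n$ pieces of positive lengths $\tau_i$. Put $t_i=\tau_1+\dots+\tau_i$ and $s_i=\tau_i+\dots+\tau_n$, and let $\gamma_i$ be the norm of the gradient at the start of the $i$th piece. Suppose that $\sum\tau_i/t_i\le k$ and $\sum\tau_i/s_i\le k$, and that for some $P\ge1$, $\Gamma\ge0$ and $\eta_i\ge0$,
\[
\gamma_i\le\Gamma/t_i,\qquad\gamma_{i+1}\le2\gamma_i,\qquad\Lambda_i\le P\tau_i\gamma_i,\qquad Z_i\ge-\eta_i\tau_i^2\gamma_i^2 .
\]
Then $\Lambda\le kP\Gamma$, and
\[
Z\ge-\Gamma^2\Big(7\delta k^3P^2+2\sum_i\eta_i\Big(\frac{\tau_i^2}{t_i^2}+\frac{\tau_i^2}{s_i^2}\Big)\Big).
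\]
\end{lemm}
\begin{proof}
Let $Z^{(i)},\Lambda^{(i)}$ refer to the union of the pieces $i,\dots,n$, and put $\mu=kP\Gamma/\tau$. Because $1/t_j$ decreases with $j$,
\[
\Lambda^{(i)}\le P\Gamma\sum_{j\ge i}\frac{\tau_j}{t_j}\le P\Gamma\,\frac{s_i}{\tau}\sum_{j\ge1}\frac{\tau_j}{t_j}\le s_i\mu .
\]
This proves the first claim. For $i<n$, \eqref{eq:join} with $H=0$ gives
\[
\frac{Z^{(i)}}{s_i^2}\ge\frac{Z^{(i+1)}}{s_{i+1}^2}+\frac{Z_i}{s_i^2}-\delta\mu\,\frac{\tau_i}{s_i}(\mu+3P\gamma_i).
\]
Sum over $i$ and multiply by $\tau^2$. Since $s_i+t_i\ge\tau$, we have $\tau\gamma_i/s_i\le\Gamma(1/s_i+1/t_i)$. The terms containing $\delta$ therefore contribute at most $\delta kP\Gamma(k^2P\Gamma+6kP\Gamma)$, and the terms $Z_i$ give the stated sum.
\end{proof}

\section{Arbitrary step sizes}\label{sect:lower}

\subsection{The quadratic}
Let $J$ and $S$ be as in Theorem \ref{theo:lower}, and recall that $m=1/\kappa$. Write $x=(s,v)\in\RR\times\RR^J$, and define
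\[
f(x)=\tfrac12ms^2+\tfrac12\langle Av,v\rangle,\qquad A=\operatorname{diag}(a_1,\dots,a_J),\qquad a_j=4^{j-J}.
\]
Since $\kappa>8^J$, this function belongs to $\F(m,1)$, and $x_\star=0$. We need a seminorm as in Lemma \ref{lemm:adjoint} that gives a large weight to the steepest coordinate $v_J$.

\begin{lemm}\label{lemm:W}
There is a solution of \eqref{eq:adjoint} whose seminorm satisfies
\[
\delta^{-1}|v_J|\le W(v)\le2^J\|v\| .
\]
\end{lemm}
\begin{proof}
Put $R_j=(1+\delta^2/25)^{j/2}$ and $r_j=\frac\delta2R_{j-1}$. Divide time into consecutive phases $j=1,\dots,J$ of durations $1/a_j$. During phase $j$, let $\xi$ be $r_j$ times the $j$th coordinate vector.

The coordinate $p_j$ vanishes before phase $j$, and it rises to $(1-e^{-1})r_j$ during that phase. Afterwards it decays at rate $a_j$, for a total time $\sum_{i>j}1/a_i\le1/(3a_j)$. Since $(1-e^{-1})e^{-1/3}>2/5$, we have
\[
p_j\ge\tfrac25r_j=\tfrac\delta5R_{j-1}
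\]
from the end of phase $j$ onwards. Hence during phase $j$,
\[
1+\|p\|^2\ge1+\frac{\delta^2}{25}\sum_{i<j}R_{i-1}^2=R_{j-1}^2 ,
\]
which verifies the constraint on $\xi$ in \eqref{eq:adjoint}.

Since $\log(1+\delta^2/25)\ge\delta^2/26$, the choice of $J$ gives $R_{J-1}\ge5\delta^{-2}$. Thus $p_J\ge1/\delta$ at the final time, which proves the lower bound. The upper bound holds because $\|p\|\le\sum_jr_j\le2^J$ at all times.
\end{proof}

\subsection{Proof of Theorem \ref{theo:lower}}
Define $V(x)=|s|+W(v)$. For each $x$ we choose $e=e(x)$ with $\|e\|\le\delta\|g\|$, where $g=\nabla f(x)=(ms,Av)$, so that
\begin{equation}\label{eq:barrier}
V(x-h(g+e))\ge(1-S/\kappa)V(x)\quad\text{for all }h\in\RR .
\end{equation}

First suppose that $m|s|\le\frac\delta2\|Av\|$. Let $q$ be given by Lemma \ref{lemm:adjoint}, and put $n=(\pm1,q)$ with the sign of $s$. Then $n$ supports $V$ at $x$. Since $\|n\|=(1+\|q\|^2)^{1/2}\ge1$,
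\[
0\le\langle n,g\rangle=m|s|+\langle q,Av\rangle\le\delta\|n\|\|Av\|\le\delta\|n\|\|g\| .
\]
Lemma \ref{lemm:tangent} provides an error for which $V$ does not decrease at all.

Now suppose that $m|s|>\frac\delta2\|Av\|$. Then $v$ is small:
\[
W(v)\le2^J4^{J-1}\|Av\|\le\tfrac12Sm|s| .
\]
Let $e$ have norm $\delta\|g\|$ and point along the coordinate $v_J$, with the sign of $v_J$. Then $g+e=(ms,w)$, where $|w_J|\ge\delta\|g\|\ge\delta m|s|$. Lemma \ref{lemm:W} gives $W(w)\ge m|s|$. By the triangle inequality,
\[
V(x-h(g+e))\ge|s|-|h|\,m|s|+|h|\,W(w)-W(v)\ge V(x)-2W(v).
\]
As $2W(v)\le Sm|s|\le(S/\kappa)V(x)$, this proves \eqref{eq:barrier}.

Finally, take $x_0=(1,0)$, so that $V(x_0)=\|x_0\|=1$. Iterate \eqref{eq:barrier} and use $V(x)\le2^{J+1}\|x\|$. \qed

\section{Long-step schedules}\label{sect:upper}

\subsection{The schedule}
Fix an integer $D\ge8$, to be chosen below. We define two families of finite step size sequences by mutual recursion: \emph{cells} $\cell(\theta)$ and \emph{runs} $\run(\tau)$. In each case the argument is the length, that is, the sum of the steps.

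For $\theta\le1/2$, the cell $\cell(\theta)$ is the single step $\theta$, and is called \emph{short}. For $\theta>1/2$ the cell is called \emph{long}, and
\[
\cell(\theta)=\big(\run(3\theta/7),\ \theta/7,\ \run(3\theta/7)\big).
\]
Given $\tau\ge1/5$, let $I\ge0$ be the least integer with $2^{-I-1}\tau\le1/2$. For $1\le j\le I$, put
\[
T_j=2^{-j-1}\tau,\qquad n_j=\min(D2^j,\lceil2T_j\rceil),
\]
and let the \emph{shell} $\shell_j$ consist of $n_j$ copies of $\cell(T_j/n_j)$. Then
\[
\run(\tau)=\big(\cell(2^{-I-1}\tau),\ \shell_I,\dots,\shell_1,\ \shell_1,\dots,\shell_I,\ \cell(2^{-I-1}\tau)\big).
\]
Thus the cells become finer, in relative terms, near either end of a run. The following facts are immediate from the definition.
\begin{enumerate}\itemsep4pt
\item[(P1)] The cells of $\run(\tau)$ have lengths in $[1/10,\tau/2]$. Those in shells have length greater than $1/4$.
\item[(P2)] Within the run, a total length of at least $T_j$ precedes each copy of $\shell_j$, and at least $T_j$ follows it. No cell after the first is longer than everything before it combined.
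\item[(P3)] If $\shell_j$ consists of long cells, then $n_j=D2^j$.
\end{enumerate}

\begin{lemm}\label{lemm:count}
There is $\beta\in(0,1)$, depending only on $D$, such that $\cell(\theta)$ has at most $100\,\theta^{1-\beta}$ steps for every $\theta\ge1/4$.
\end{lemm}
\begin{proof}
Consider
\[
\varphi(p)=4(3/7)^p\sum_{j\ge1}(D2^j)^{1-p}\,2^{-(j+1)p}.
\]
This function is continuous near $p=1$, and $\varphi(1)=6/7$. Choose $p=1-\beta<1$ with $\varphi(p)\le9/10$. The claim is clear for short cells. By induction, the number of steps in a long cell is at most
\[
5+400\sum_jn_j^{1-p}T_j^p\le5+100\,\varphi(p)\,\theta^p\le100\,\theta^p .\qedhere
\]
\end{proof}

\subsection{Runs}
Fix $T\ge2$, and set
\begin{equation}\label{eq:params}
k=1+\log(10T),\qquad K=K_0k,\qquad\eta=\eta_0k^{-6},\qquad\delta\le\frac{\eta}{Dk^3K^2}.
\end{equation}
The absolute constants are chosen in the following order: $D$ large, then $K_0\ge8$ large, then $\eta_0$ small. The constants $C$ below do not depend on these choices. Since $k\le6\log T$, the last condition in \eqref{eq:params} holds whenever $\delta\le c(\log T)^{-11}$, for a suitable absolute $c>0$.

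\begin{defi}\label{defi:admissible}
A cell of length $\theta\in[1/10,T]$ is \emph{admissible} if, for every $f\in\F(0,1)$, every trajectory through the cell satisfies
\begin{gather}
Z\ge-\eta\,\theta^2\|g\|^2,\qquad\|g^+\|^2\le(1+\eta)\|g\|^2,\label{eq:adm1}\\
\Lambda\le\theta\big(\lambda(\theta)\|g^+\|+K\sqrt\Omega\big).\label{eq:adm2}
\end{gather}
Here $\Omega=(1+2\eta)\|g\|^2-\|g^+\|^2$ and $\lambda(\theta)=3+k^{-1}\log(10\theta)\in[3,4]$.
\end{defi}

An admissible cell satisfies the cruder bound $\Lambda\le3K\theta\|g\|$. The point of \eqref{eq:adm2} is that the large constant $K$ multiplies only a quantity that nearly telescopes over consecutive cells. By Lemma \ref{lemm:short}, short cells are admissible, and for them one may replace $\eta$ by $\delta$ in \eqref{eq:adm1} and omit the term $K\sqrt\Omega$ in \eqref{eq:adm2}.

\begin{lemm}\label{lemm:run}
Let $1/5\le\tau\le T$, and suppose that all cells of $\run(\tau)$ are admissible. Consider a trajectory through $\run(\tau)$ starting at $x$, and suppose that
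\[
\tau\|\nabla f(y)\|+\|x-y\|\le r
\]
for some point $y$. Define $t_i$ and $\gamma_i$ as in Lemma \ref{lemm:concat}, with the cells as pieces.
\begin{enumerate}\itemsep4pt
\item We have $\gamma_i\le4r/t_i$ for all $i$.
\item Every initial union of cells satisfies
\[
\Lambda\le CkKr,\qquad\|E\|^2\le\delta\Lambda^2\le C\eta r^2/D,\qquad Z\ge-C\eta r^2 .
\]
A final union of cells of length $s$ satisfies the same bounds with $rs/\tau$ in place of $r$.
\item The whole run satisfies $Z\ge-C\eta r^2/D$.
\end{enumerate}
\end{lemm}
\begin{proof}
We first evaluate Lemma \ref{lemm:concat} for an arbitrary union of consecutive cells, with $t_i,s_i$ measured within that union. By (P1), both $\sum\tau_i/t_i$ and $\sum\tau_i/s_i$ are at most $1+\log(10T)=k$. We may take $P=3K$, with $\eta_i=\delta$ for short cells and $\eta_i=\eta$ for long cells.

Consider $\sum\tau_i^2/t_i^2$ over the long cells. The first two shells that the union meets contribute less than $2$ each. Any later shell $\shell_j$ is preceded in the union by a complete shell of length at least $T_j/2$, so it contributes at most $4/n_j$. By (P3) the sum is at most $5$. For the whole run, (P2) shows that each shell contributes at most $1/n_j$, so the sum is at most $2/D$. The same bounds hold for $\sum\tau_i^2/s_i^2$. In view of \eqref{eq:params}, whenever $\gamma_i\le\Gamma/t_i$ throughout the union we obtain
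\begin{equation}\label{eq:envelope}
\Lambda\le3kK\Gamma,\qquad Z\ge-C\eta\Gamma^2 ,
\end{equation}
and $Z\ge-C\eta\Gamma^2/D$ if the union is the whole run.

We prove (1) by induction on $i$. Since $t_1\le\min(\tau,1)$ and $\gamma_1\le\|\nabla f(y)\|+\|x-y\|$, we have $t_1\gamma_1\le r$. Suppose that (1) holds for the first $i$ cells. Apply \eqref{eq:envelope} with $\Gamma=4r$, and then \eqref{eq:grad}, to their union. For small $\eta_0$ this gives
\[
t_i^2\gamma_{i+1}^2\le(r+\|E\|)^2+C\eta r^2\le4r^2 .
\]
By (P2) we have $t_{i+1}\le2t_i$, which completes the induction.

Statement (3), and statement (2) for initial unions, now follow by taking $\Gamma=4r$. In a final union of length $s$, the length elapsed at the end of cell $i$ is $t_i-(\tau-s)\le t_is/\tau$. So there we may take $\Gamma=4rs/\tau$.
\end{proof}

\subsection{Cells}

\begin{prop}\label{prop:cells}
Every cell of length $\theta\in[1/10,T]$ is admissible.
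\end{prop}
\begin{proof}
We use induction on the depth of the recursion, and short cells have already been treated. Let $\theta>1/2$, $\tau=3\theta/7$ and $H=\theta/7$. If $g=0$, then the trajectory is constant. Otherwise, replacing $f$ by $a^{-2}f(a\,\cdot)$ for a suitable $a>0$, we may assume that $\|g\|=1$. Let $z$ be the point at which the step $H$ is taken, and put $u=\nabla f(z)$.

\smallskip\noindent\emph{Step 1: proof of \eqref{eq:adm1}.}
Lemma \ref{lemm:run} applies to the first run with $y=x$ and $r=\tau$. Together with \eqref{eq:grad} it gives
\begin{equation}\label{eq:u}
\|u\|^2\le1+C\eta .
\end{equation}
Since $H=\tau/3$, the lemma then applies to the second run with $y=z$ and $r=2\tau$. We use $r=2\tau$ for both runs. By \eqref{eq:join} and \eqref{eq:params},
\begin{equation}\label{eq:cellZ}
Z\ge Z_1+\tfrac{49}9Z_2-C\eta\theta^2/D,\qquad Z_1,Z_2\ge-C\eta\theta^2/D .
\end{equation}
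For the whole cell, $\|E\|^2\le C\eta\theta^2/D$. Hence \eqref{eq:grad} with $y=x$ gives
\begin{equation}\label{eq:cellgrad}
2Z+\theta^2\|g^+\|^2\le\theta^2(1+C\eta/D).
\end{equation}
For large $D$, these inequalities imply \eqref{eq:adm1}. In particular $\Omega\ge\eta$. They also give $2Z\le\theta^2\Omega$, and therefore
\begin{equation}\label{eq:runZ}
Z_1,\,Z_2\le C\theta^2\Omega .
\end{equation}

\smallskip\noindent\emph{Step 2: gradients between cells.}
Fix one of the two runs, and let $\gamma_{\rm end}$ be the norm of its last gradient. Consider a point between two of its cells, at elapsed length $t$, where the gradient has norm $\gamma$. We claim that
\begin{equation}\label{eq:junction}
-C\eta\le\gamma^2-\gamma_{\rm end}^2\le C\theta^2\Omega/t^2 .
\end{equation}
Split the run at this point and put $s=\tau-t$. By Lemma \ref{lemm:run}(2), the final part has $Z\ge-C\eta s^2$ and $\|E\|^2\le\delta\Lambda^2\le C\eta s^2$. The initial part satisfies the same bounds with $\tau$ in place of $s$.

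The left inequality in \eqref{eq:junction} follows from \eqref{eq:grad} for the final part, with $y$ its first point. Next, \eqref{eq:split} shows that $\frac12t^2(\gamma^2-\gamma_{\rm end}^2)$ exceeds the value of $Z$ for the run by at most $C\eta\tau^2$. Together with \eqref{eq:runZ} and $\eta\le\Omega$, this gives the right inequality.

For the second run, $\gamma_{\rm end}=\|g^+\|$. For the first, \eqref{eq:u} gives $\gamma_{\rm end}^2=\|u\|^2\le\|g^+\|^2+C\Omega$. So in both runs, the gradient $g_i^+$ at the end of the $i$th cell satisfies
\[
\|g_i^+\|\le\|g^+\|+C\theta\sqrt\Omega/t_i .
\]
Summing over the cells of both runs, and adding the step $H$, we obtain
\begin{equation}\label{eq:linear}
H\|u\|+\sum_i\tau_i\|g_i^+\|\le\theta\big(\|g^+\|+Ck\sqrt\Omega\big).
\end{equation}

\smallskip\noindent\emph{Step 3: proof of \eqref{eq:adm2}.}
Consider a shell $\shell_j$ of long cells, and let $\Omega_i$ be the value of $\Omega$ for the cell $i$ in it. The sum of the $\Omega_i$ telescopes, apart from the terms $2\eta\gamma_i^2$. By (P2), \eqref{eq:junction} and Lemma \ref{lemm:run}(1),
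\[
\sum_{i\in\shell_j}\Omega_i\le C\theta^2(\Omega+n_j\eta)/T_j^2 .
\]
The Cauchy--Schwarz inequality gives
\[
\sum_{i\in\shell_j}\tau_i\sqrt{\Omega_i}\le\frac{T_j}{\sqrt{n_j}}\Big(\sum_{i\in\shell_j}\Omega_i\Big)^{1/2}\le C\theta\Big(\sqrt{\Omega/n_j}+\sqrt\eta\Big).
\]
There are at most $Ck$ shells, and $n_j=D2^j$ by (P3). Therefore
\begin{equation}\label{eq:fluct}
\sum_{i\text{ long}}\tau_i\sqrt{\Omega_i}\le C\theta\Big(\sqrt{\Omega/D}+k\sqrt\eta\Big).
\end{equation}

By (P1), each cell in the two runs has length $\tau_i\le3\theta/14$, so $\lambda(\tau_i)\le\lambda(\theta)-1/k$. Sum \eqref{eq:adm2} over these cells, omitting the last term for short cells, and add $H\|u\|$. By \eqref{eq:linear} and \eqref{eq:fluct},
\[
\Lambda/\theta\le(\lambda(\theta)-1/k)\|g^+\|+\big(Ck+CK/\sqrt D\big)\sqrt\Omega+CKk\sqrt\eta .
\]
Take $D$ so large that $C/\sqrt D\le1/2$, and then $K_0$ so large that $Ck+1\le K/2$. Finally, take $\eta_0$ so small that $CKk\sqrt\eta=CK_0\sqrt{\eta_0}/k\le1/k$. Since $1\le\|g^+\|+\sqrt\Omega$, the last term above is at most $(\|g^+\|+\sqrt\Omega)/k$. This proves \eqref{eq:adm2}.
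\end{proof}

\subsection{Proof of Theorem \ref{theo:upper}}
Let $\beta$ be given by Lemma \ref{lemm:count}, for the value of $D$ chosen above.

For the first part, use the schedule $\run(T)$. It contains less than half of the steps of $\cell(7T/3)$, hence at most $120\,T^{1-\beta}$ steps. By Proposition \ref{prop:cells}, Lemma \ref{lemm:run} applies with $y=x_\star$ and $r=\|x_0-x_\star\|$. For small $\eta_0$, \eqref{eq:value} then gives
\[
T(f(x_N)-f(x_\star))\le\tfrac12(r+\|E\|)^2+C\eta r^2\le r^2 .
\]

For the second part, repeat the cell $\cell(T)$, which has $N\le100\,T^{1-\beta}$ steps. Put $y_i=x_{iN}$ and $\gamma_i=\|\nabla f(y_i)\|$. Over the period starting at $y_i$, admissibility and \eqref{eq:params} give $\delta\Lambda^2\le9\delta K^2T^2\gamma_i^2\le\eta T^2\gamma_i^2$. Hence \eqref{eq:descent} and \eqref{eq:adm1} yield
\[
f(y_i)-f(y_{i+1})\ge T(\gamma_{i+1}^2-3\eta\gamma_i^2).
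\]
Define $U_i=f(y_i)-f(x_\star)+3\eta T\gamma_i^2$. We may assume that $\eta\le1/6$, so
\[
U_i-U_{i+1}\ge\tfrac12T\gamma_{i+1}^2 .
\]
Strong convexity gives $f(y_i)-f(x_\star)\le\gamma_i^2/(2m)$. Since $T\le1/m$, it follows that $U_i\le\gamma_i^2/m$ for every $i$. Consequently
\[
U_{i+1}\le(1+mT/2)^{-1}U_i\le\exp(-mT/4)\,U_i .
\]
Moreover, $\frac m2\|y_i-x_\star\|^2\le U_i$ and $U_0\le(1+T)\|x_0-x_\star\|^2$. Thus $\|y_i-x_\star\|$ is bounded by a constant multiple of $\exp(-imT/8)\|x_0-x_\star\|$. Within a period, each step multiplies the distance to $x_\star$ by at most $1+2h_t$, which affects only the constant $M$. Finally, $mT/(8N)\ge T^\beta/(800\kappa)$. \qed

\begin{thebibliography}{dKGT20}

\bibitem[AGZ21]{AGZ} N.~Agarwal, S.~Goel and C.~Zhang, \emph{Acceleration via fractal learning rate schedules}, ICML, 2021.

\bibitem[AP25a]{AP1} J.~M. Altschuler and P.~A. Parrilo, \emph{Acceleration by stepsize hedging: multi-step descent and the silver stepsize schedule}, J. ACM \textbf{72} (2025).

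\bibitem[AP25b]{AP2} J.~M. Altschuler and P.~A. Parrilo, \emph{Acceleration by stepsize hedging: silver stepsize schedule for smooth convex optimization}, Math. Program. (2025).

\bibitem[Bar88]{Bar} N.~E. Barabanov, \emph{Lyapunov indicator of discrete inclusions I--III}, Automat. Remote Control \textbf{49} (1988).

\bibitem[BB88]{BB} J.~Barzilai and J.~M. Borwein, \emph{Two-point step size gradient methods}, IMA J. Numer. Anal. \textbf{8} (1988).

\bibitem[dKGT17]{dKGT1} E.~de Klerk, F.~Glineur and A.~B. Taylor, \emph{On the worst-case complexity of the gradient method with exact line search for smooth strongly convex functions}, Optim. Lett. \textbf{11} (2017).

\bibitem[dKGT20]{dKGT2} E.~de Klerk, F.~Glineur and A.~B. Taylor, \emph{Worst-case convergence analysis of inexact gradient and Newton methods through semidefinite programming performance estimation}, SIAM J. Optim. \textbf{30} (2020).

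\bibitem[Gan22]{Gan} O.~Gannot, \emph{A frequency-domain analysis of inexact gradient methods}, Math. Program. \textbf{194} (2022).

\bibitem[Gri24]{Gri} B.~Grimmer, \emph{Provably faster gradient descent via long steps}, SIAM J. Optim. \textbf{34} (2024).

\bibitem[GSW24]{GSW} B.~Grimmer, K.~Shu and A.~L. Wang, \emph{Composing optimized stepsize schedules for gradient descent}, arXiv:2410.16249.

\bibitem[KL07]{KL} A.~V. Knyazev and I.~Lashuk, \emph{Steepest descent and conjugate gradient methods with variable preconditioning}, SIAM J. Matrix Anal. Appl. \textbf{29} (2007).

\bibitem[LF71]{LF} V.~I. Lebedev and S.~A. Finogenov, \emph{Ordering of the iterative parameters in the cyclical Chebyshev iterative method}, USSR Comput. Math. Math. Phys. \textbf{11} (1971).

\bibitem[LRP16]{LRP} L.~Lessard, B.~Recht and A.~Packard, \emph{Analysis and design of optimization algorithms via integral quadratic constraints}, SIAM J. Optim. \textbf{26} (2016).

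\bibitem[Nes18]{Nes} Y.~Nesterov, \emph{Lectures on Convex Optimization}, Springer, 2018.

\bibitem[Pol87]{Pol} B.~T. Polyak, \emph{Introduction to Optimization}, Optimization Software, 1987.

\bibitem[TPKO26]{TPKO} A.~Tyurin, Q.~Pham, V.~Khrulkov and I.~Oseledets, \emph{LongTails: automated research in optimization}, arXiv:2611.13872.

\bibitem[V$^+$25]{V} A.~Vasin et al., \emph{On solving minimization and min-max problems by first-order methods with relative error in gradients}, arXiv:2503.06628.

\bibitem[VaG26]{VaG} A.~Vasin and A.~Gasnikov, \emph{Applying potential theory to lower bounds for gradient methods with a relative error oracle}, arXiv:2611.38643.

\bibitem[VeG25a]{VeG1} P.~Vernimmen and F.~Glineur, \emph{Worst-case convergence analysis of relatively inexact gradient descent on smooth convex functions}, arXiv:2506.17145.

\bibitem[VeG25b]{VeG2} P.~Vernimmen and F.~Glineur, \emph{Empirical and computer-aided robustness analysis of long-step and accelerated methods in smooth convex optimization}, arXiv:2506.09730.

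\bibitem[You53]{You} D.~Young, \emph{On Richardson's method for solving linear systems with positive definite matrices}, J. Math. and Phys. \textbf{32} (1953).

\bibitem[ZJ24]{ZJ} Z.~Zhang and R.~Jiang, \emph{Accelerated gradient descent by concatenation of stepsize schedules}, arXiv:2410.12395.

\end{thebibliography}

\end{document}
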